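\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ep}{\epsilon}
\newcommand{\bep}{\bar\epsilon}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\hh}{\hat h}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Non-compactness for supercritical perturbations\\ of the fractional Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choi and Kim constructed solutions of the slightly supercritical fractional Yamabe equation which blow up as the exponent tends to the critical one, provided that the potential has a stable critical point with a negative value.
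We prove that in dimensions $N>2+2s$ coercivity alone gives infinitely many positive solutions, with unbounded energy, for each fixed exponent slightly above the critical one.
Nothing else is assumed on the potential, the metric or the topology.
If $N<2+2s$, the energy of all positive solutions is bounded for each such exponent.
\end{abstract}

\allowdisplaybreaks
\tableofcontents

\section{Introduction}
Let $(X^{N+1},g^+)$ be a connected asymptotically hyperbolic manifold with conformal infinity $(M^N,[\hh])$.
For $s\in(0,1)$ and $N>2s$, let $P=P^s[g^+,\hh]$ be the fractional Paneitz operator, that is, the normalized scattering operator of \cite{GZ}.
(For $s=1/2$, and only then, its definition requires the mean curvature $H$ of $M$ to vanish.)
We study the equation
\begin{equation}\label{main}
Pu+fu=u^{p+\ep},\quad u>0\quad\text{on }(M,\hh),\qquad p=\frac{N+2s}{N-2s},
\end{equation}
where $f\in C^1(M)$ and $\ep>0$. Our standing assumption is coercivity:
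\begin{equation}\label{coer}
\inf\operatorname{spec}(-\Delta_{g^+})>\frac{N^2}4-s^2\qquad\text{and}\qquad P+f\ \text{ is positive definite.}
\end{equation}
Given the first condition, the second is necessary for \eqref{main} to have a solution, as one sees by testing with the first eigenfunction.

\medskip
For $f=0$ and $\ep=0$, equation \eqref{main} is the fractional Yamabe problem of Gonz\'alez and Qing \cite{GQ}.
Kim, Musso and Wei found non-compact examples in high dimensions \cite{KMW1}.
They also proved compactness, for critical and subcritical exponents, on a class of non-umbilic conformal infinities \cite{KMW2}.

Equation \eqref{main} and its subcritical counterpart were first considered by Choi and Kim \cite{CK}, following the work \cite{MPV} on the local case.
Besides coercivity, they assume that $N>\max\{4s,1\}$, that $H=0$ if $s\ge1/2$, and that $f$ has a $C^1$-stable critical point $\sigma_0$ with $f(\sigma_0)<0$.
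Their Theorem 1.1 then gives a solution of \eqref{main} which blows up at $\sigma_0$ as $\ep\to0$.
(We quote the sign produced by their proof. In the statement in the arXiv version, the signs for the two equations are interchanged.)
They ask what happens for $f=0$; for $s=1$ this case was treated in \cite{EP} by means of the Weyl tensor.
Later, clustered solutions of slightly supercritical perturbations were found in \cite{CDK}, and linear perturbations were studied in \cite{DKP}, under further geometric and dimensional assumptions.
In these results on perturbed equations, compactness is lost as the perturbation tends to zero.

\medskip
We show that the conditions on $f$ and $H$ can be removed, and that compactness fails already for a fixed $\ep$.

\begin{thm}\label{thm1}
Suppose that $s\in(0,1)$, $N>2+2s$ and \eqref{coer} holds.
Then there is $\ep_0>0$ such that, for every $\ep\in(0,\ep_0)$, equation \eqref{main} has infinitely many solutions in $C^{1,\beta}(M)$, where $\beta=\beta(N,s)>0$.
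More precisely, there is a solution $u_k$ for each large integer $k$, and as $k\to\infty$
\[
\|u_k\|_{H^s(M)}^2\asymp k^{1-\theta}\to\infty,\qquad \|u_k\|_{L^\infty(M)}\to\infty,\qquad \|u_k\|_{L^{p+\ep}(M)}\to0,
\]
where $\theta=(N-2s)\ep/(p+\ep-1)$.
\end{thm}

\noindent The theorem covers all $s$ when $N\ge4$, and $s<1/2$ when $N=3$.
It includes the case $f=0$, as well as positive potentials, for which the one-bubble reduced energy of \cite{CK} has no critical point.
The threshold $2+2s$ cannot be lowered.

\begin{thm}\label{thm2}
Suppose that \eqref{coer} holds, $\ep>0$ and $(N-1-2s)(p+\ep)<N-1$.
Then the set of continuous solutions of \eqref{main} is bounded in $H^s(M)$.
In particular, this is true for each small $\ep>0$ if $N<2+2s$.
\end{thm}

\noindent The two theorems decide whether the energy is bounded for small $\ep$, for every pair $(N,s)$ except $(3,1/2)$.

\medskip
The solutions in Theorem \ref{thm1} consist of about $k$ bubbles placed along a geodesic net.
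The bubbles are so small that $f$ and the geometry of $X$ have a negligible effect.
A chain of bubbles along an edge of length $\ell$ has an effective energy proportional to $k\log\ell$.
Two facts let us dispense with geometric assumptions.
First, every closed manifold of dimension at least three carries an embedded net which is a nondegenerate critical point, modulo isometries, of a weighted sum of the logarithms of its edge lengths (Proposition \ref{net}).
Second, chains can be joined at arbitrary angles by placing a large bubble at the vertex.
Each chain then stops far from the vertex, so that different chains hardly interact (Lemma \ref{chain}).
To balance the scale of each bubble, we put a tower of smaller bubbles on it and choose the height of the tower.

Several ideas come from earlier work.
The number of bubbles is used as a parameter in \cite{CWY}.
Supercritical bubble towers go back to \cite{DDM}; see \cite{ADQ} for fractional ones.
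Chains of spikes along balanced planar networks appear in \cite{AMPW}.
Concentration along a nondegenerate closed geodesic, near a higher critical exponent, is the subject of \cite{DPV}.
Our local constraints are in the spirit of \cite{CPS}, and the duality between stresses and expanding motions is taken from tensegrity theory \cite{RW}.

\bigskip\noindent\textbf{Notations.}

\noindent - $a=N-2s$, $q=p+\ep$ and $b=2s/(q-1)$. Thus $\theta=a-2b=N-b(q+1)$.

\noindent - $d$ is the distance of $\hh$, truncated at $1$. The function $\bar d$ is symmetric, smooth and positive off the diagonal, and equal to $d$ near it.

\noindent - $M$ is isometrically embedded in a Euclidean space, so that tangent vectors at different points can be subtracted.

\noindent - $C,c>0$ are generic constants, and $A\asymp B$ means $cB\le A\le CB$.

\section{Preliminaries}
\subsection{The Green's function and a Pohozaev identity}
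For a vector field $Y$ and a kernel $K(x,y)$, let $YK$ be the derivative of $K$ in the direction $(Y(x),Y(y))$.
For $0<t<N$, let $\mk^t$ be the class of kernels which are $C^1$ off the diagonal and satisfy $|K|\le Cd^{-t}$ and $|YK|\le C\|Y\|_{C^1}d^{-t}$ for all $Y$.
Since $YK(x,y)$ depends only on $Y(x)$ and $Y(y)$, such a kernel satisfies
\begin{equation}\label{YK}
|YK(x,y)|\le Cd(x,y)^{-t}\Big(|Y(x)|+\frac{|Y(x)-Y(y)|}{d(x,y)}\Big).
\end{equation}
Note that $\bar d^{-a}\in\mk^a$. Fix $0<\beta<\min\{2s,1,a\}$. The next lemma is proved in Appendix \ref{appA}.

\begin{lemma}\label{green}
Under \eqref{coer}, a positive multiple $G$ of the Green's function of $P+f$ satisfies $G\asymp d^{-a}$ and $G-\bar d^{-a}\in\mk^{a-\beta}$.
\end{lemma}

Let $\mg$ be the operator with kernel $G$.
Up to a constant factor in $u$, equation \eqref{main} reads $u=\mg u^q$.
We also consider
\begin{equation}\label{eqc}
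(1-\sfc)u=\mg u^q,\qquad \sfc\in C^\infty(M),\quad|\sfc|<1.
\end{equation}
By elliptic bootstrapping, its continuous positive solutions belong to $C^{1,\beta}(M)$.
We always write $d\mu=u^qdv_{\hh}$, and we set
\[
\mathcal J(u)=\frac q{q+1}\int_Mu^{q+1}-\frac12\iint G\,d\mu\,d\mu,\qquad
G^Y(x,y)=YG+\frac{\operatorname{div}Y(x)+\operatorname{div}Y(y)}{q+1}\,G.
\]
If $u_0$ solves \eqref{eqc}, then along any $C^1$ path $u_t$ in $C(M)$
\begin{equation}\label{dJ}
\frac d{dt}\mathcal J(u_t)=\frac q{q+1}\int_M\sfc\,\frac d{dt}u_t^{q+1}\qquad\text{at }t=0.
\end{equation}

\begin{lemma}\label{poh}
If $u$ solves \eqref{eqc} and $Y$ is smooth, then
$\frac q{q+1}\int_M(Y\sfc)u^{q+1}=-\frac12\iint G^Yd\mu\,d\mu$.
\end{lemma}
\begin{proof}
Apply \eqref{dJ} to the path for which $u_t^{q+1}dv_{\hh}$ is the push-forward of $u^{q+1}dv_{\hh}$ by the flow of $Y$.
The first term of $\mathcal J$ is constant. In the second we change variables before differentiating.
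\end{proof}

\subsection{The bubble and its linearized equation}
Let $U(x)=\mm(1+|x|^2)^{-a/2}$, with $\mm>0$ chosen so that $U=|x|^{-a}*U^p$ on $\mr^N$.
Then $\int U^p=\mm$. Put $E=\int U^{p+1}$.
Let $\mathcal Z$ be the span of $Z_0=\frac a2U+x\cdot\nabla U$ and $\partial_1U,\dots,\partial_NU$, and define
\[
\mi\varphi=U^{-1}\big(|x|^{-a}*(U^p\varphi)\big).
\]
Under stereographic projection, $U^{p+1}dx$ is a multiple of the round measure and $\mi$ is a Riesz potential on $S^N$.
Thus, for this measure, $\mi$ is bounded on $L^1$ and $L^\infty$, compact and self-adjoint on $L^2$, and bounded from $L^r$ to $L^2$ for some $r<2$.
The nondegeneracy theorem of \cite{DDS} states that $\ker(1-p\mi)=U^{-1}\mathcal Z$.

Fix a nonzero $\psi\in C_c^\infty(1,2)$ with $\psi\ge0$. Let
\[
\chi(x)=\psi(|x|)\,\big(Z_0/U-c_*,\ x\big)\in\mr\times\mr^N,
\]
where $c_*$ is chosen so that $\int\chi U^{p+1}=0$.
The map $Z\mapsto\int\chi U^pZ$ is an isomorphism from $\mathcal Z$ onto $\mr^{N+1}$.
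By the Fredholm alternative,
\begin{equation}\label{iso}
(\varphi,c)\mapsto\Big(\varphi-p\mi\varphi-c\cdot\chi,\ \int\chi\varphi U^{p+1}\Big)
\quad\text{is an isomorphism of }L^2\times\mr^{N+1}.
\end{equation}

\subsection{Nondegenerate geodesic nets}
Consider a finite graph with vertex set $V$.
For $y\in M^V$ and an edge $e$, let $\ell_e(y)$ be the distance between the two corresponding points.
The following result is proved in Appendix \ref{appB}. If $M$ is disconnected, we apply it to one component.

\begin{prop}\label{net}
Let $M$ be a closed connected Riemannian manifold of dimension $N\ge3$, and let $\ell_0>0$ be small.
There are a connected graph, a point $y^0\in M^V$ and weights $\omega_e>0$ with the following properties.
\begin{enumerate}
\item We have $0<\ell_e(y^0)<\ell_0$, and the minimizing segments representing the edges form an embedding of the graph.
\item The orbit $\mathcal O$ of $y^0$ under the isometry group is a nondegenerate critical manifold of
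$\Phi(y)=\sum_e\omega_e\log\ell_e(y)$.
\end{enumerate}
\end{prop}

\section{Setting of the construction}
From here to the end of Section \ref{seccrit} we assume $a>2$.

\subsection{Configurations}
Fix $A>1$. Let $k$ be an integer, and set
\begin{equation}\label{regime}
k^{-\beta}\le\ep^2,\qquad \bep=\frac{E\ep}{(p+1)\mm^2},\qquad\delta=\frac{\bep^{1/a}}k.
\end{equation}
Let $I$ be the vertex set of a finite connected graph. We call its elements \emph{sites} and write $|i-j|$ for the graph distance.
We assume that a ball of radius $t\ge1$ contains at most $At$ sites, and at least $t/A$ sites if $t\le k$.
Each site has a \emph{height} $m_i\in\mathbb N$ with $1\le m_i\le A$.

A configuration $z$ consists of $\xi_i\in M$, $\tau_i\in\mr$, $t_{il}\in\mr$ and $\zeta_{il}\in T_{\xi_i}M$, for $i\in I$ and $1\le l<m_i$.
It is \emph{admissible} if
\[
A^{-1}|i-j|\le k\,d(\xi_i,\xi_j)\le A|i-j|,\qquad|\tau_i|,|t_{il}|\le A,\qquad|\zeta_{il}|\le1/2.
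\]
Until the end of Section \ref{secen}, constants may depend on $A$.
The symbol $o(1)$ refers to $\ep\to0$, uniformly in $k$, the graph, the heights and $z$.

\subsection{The approximate solutions}
The bubbles are indexed by $\alpha=(i,l)$ with $1\le l\le m_i$. Put $\zeta_{im_i}=0$ and
\[
\delta_{i1}=e^{2\tau_i/a}\delta,\qquad \delta_{i,l+1}=(\bep e^{t_{il}})^{2/a}\delta_{il},\qquad
x_\alpha=\delta_\alpha^{-1}\exp_{\xi_i}^{-1}(x)-\zeta_\alpha.
\]
Observe that $(\delta_\alpha/\delta)^{O(\ep)}=1+o(1)$.
On $B_i=B(\xi_i,1/(4Ak))$ we define $U_\alpha=\delta_\alpha^{-b}U(x_\alpha)$ and $\chi_\alpha=\chi(x_\alpha)$, and we extend both by zero.
The $\chi_\alpha$ take values in $\mr\times T_{\xi_i}M$ and have disjoint supports.
The approximate solution is
\[
W=\sum_\alpha\mg U_\alpha^q.
\]
To estimate it, we use
\[
W_\alpha=\delta_\alpha^{-b}\Big(1+\frac{d(\cdot,\xi_i)}{\delta_\alpha}\Big)^{-a},\qquad
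\rho=1+k\min_id(\cdot,\xi_i),\qquad W_*=\ep\delta^{-b}\rho^{1-a}.
\]
For $\Lambda>1$, the \emph{core} of $\alpha$ is $C_\alpha=\{\Lambda^{-1}\le d(\cdot,\xi_i)/\delta_\alpha\le\Lambda\}$.

\begin{lemma}\label{pot}
The following estimates hold, with constants independent of $\Lambda$.
\begin{enumerate}
\item[(i)] $\mg U_\alpha^q\asymp\mg W_\alpha^q\asymp W_\alpha$ and $\mg(W_\alpha^q\one_{M\setminus C_\alpha})\le C\Lambda^{-2s}W_\alpha$.
\item[(ii)] $W^q\le C\sum_\alpha W_\alpha^q+CW_*^q$ and $\mg W_*^q\le o(1)\min\{W,\ep\delta^{-b}\}$.
\item[(iii)] $\delta_\alpha^b\sum_{\alpha'\ne\alpha}W_{\alpha'}\le C\ep(1+|x_\alpha+\zeta_\alpha|^{-a})$ on $B_i$.
\end{enumerate}
Consequently $W/U_\alpha\to1$ uniformly on $C_\alpha$ for fixed $\Lambda$. Moreover, if $|h|\le1$, then
\begin{equation}\label{tail}
|\mg(W^qh)|\le C\Big(\Lambda^{-2s}+o(1)+\sup_{\bigcup C_\alpha}|h|\Big)W.
\end{equation}
\end{lemma}
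\begin{proof}
The triangle inequality gives
$d(x,y)^{-a}W_\alpha(y)\le CW_\alpha(x)\big(d(x,y)^{-a}+d(y,\xi_i)^{-a}\big)$. Hence
\begin{equation}\label{3G}
\mg(hW_\alpha)\le C\|\mg h\|_\infty W_\alpha\qquad\text{for }h\ge0.
\end{equation}
Since $a(q-1)\ge4s$, we have $\|\mg W_\alpha^{q-1}\|_\infty\le C$ and $\|\mg(W_\alpha^{q-1}\one_{M\setminus C_\alpha})\|_\infty\le C\Lambda^{-2s}$.
This proves the upper bounds in (i). The lower bounds follow from $G\ge cd^{-a}$.

By the growth conditions on $I$, the $W_\alpha(x)$ belonging to sites other than a nearest one have sum comparable to $W_*(x)$.
As the heights are bounded, this gives the first part of (ii), and also $W_*\le CW$.
Together with the definition of the scales, it gives (iii).

Because $a>2$, we can fix $t$ with $2s<t<\min\{4s(a-1)/a,N-1\}$.
For $1\le r'\le r\le k$, the part of $\{\rho\le r'\}$ in a ball of radius $r/k$ is covered by $Cr/r'$ balls of radius $r'/k$.
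So the mean of $\rho^{-t}$ over such a ball is at most $Cr^{-t}$. Summing over dyadic $r$ yields
\[
\|\mg W_*^{q-1}\|_\infty\le C\ep^{q-1}(k\delta)^{-2s}\le C\ep^{2s/a}.
\]
This and \eqref{3G} prove the second part of (ii).
The last assertions follow from (i)--(iii) and Lemma \ref{green}.
\end{proof}

\section{Solution of the intermediate problem}
Given $z$, we look for $u>0$ and multipliers $c_\alpha\in\mr\times T_{\xi_i}M$ such that
\begin{equation}\label{inter}
(1-\sfc)u=\mg u^q,\quad\text{where }\sfc=\sum_\alpha c_\alpha\cdot\chi_\alpha,\qquad
\int_M\chi_\alpha u^{q+1}=0\quad\text{for all }\alpha.
\end{equation}

\begin{prop}\label{solve}
For small $\ep$, problem \eqref{inter} has a solution with $\|u/W-1\|_\infty+\max|c_\alpha|=o(1)$ which depends smoothly on $z$.
\end{prop}
\begin{proof}
Write $u=W(1+\phi)$. Divide the first equation by $W$ and the constraints by $\delta_\alpha^\theta$.
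We obtain an equation $\mathcal F(\phi,c)=0$ in $C(M)\times\ell^\infty$.
By Lemma \ref{pot}, $\mathcal F(0)=o(1)$, and $D^2\mathcal F$ is uniformly bounded on the ball of radius $1/2$. The operator
\[
D\mathcal F(0)(\phi,c)=\Big(\phi-qW^{-1}\mg(W^q\phi)-\sfc,\ \ (q+1)\delta_\alpha^{-\theta}\int_M\chi_\alpha W^{q+1}\phi\Big)
\]
is Fredholm of index zero. We claim that its inverse is uniformly bounded.

If not, there are $\ep_n\to0$, configurations $z_n$ and unit vectors $(\phi_n,c_n)$ whose images tend to zero.
Choose any bubbles $\alpha_n$ and use the coordinates $x_{\alpha_n}$.
Along a subsequence, $\zeta_{\alpha_n}\to\zeta$, $c_{n,\alpha_n}\to c$ and $\phi_n\to\varphi$ weakly-$*$.
By Lemmas \ref{green} and \ref{pot}, $W^{-1}\mg(W^q\phi_n)\to\mi\varphi$ locally uniformly on $\mr^N\setminus\{-\zeta\}$.
The equation shows that $\phi_n$ also converges locally uniformly there, and that $(\varphi,c)$ lies in the kernel of \eqref{iso}.
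Hence $(\varphi,c)=0$.

Since $\alpha_n$ was arbitrary, $c_n\to0$, and $\phi_n\to0$ uniformly on the cores for each $\Lambda$.
Now \eqref{tail} gives $\|\phi_n\|_\infty\to0$, a contradiction.

The contraction principle yields a solution of size $o(1)$, unique in a ball of fixed radius.
System \eqref{inter} is smooth in $(u,c,z)$, and $W$ is continuous in $z$. So the implicit function theorem gives the smooth dependence.
\end{proof}

\section{Reduction to finite dimensions}
Let $F(z)=\mathcal J(u)$, with $u$ given by Proposition \ref{solve}.
Vectors at $\xi_i$ are always differentiated covariantly.
Differentiating the constraints and using \eqref{dJ}, we find
\begin{equation}\label{dF}
dF(\dot z)=-\frac q{q+1}\sum_\alpha c_\alpha\cdot\int_M\dot\chi_\alpha u^{q+1}.
\end{equation}
There are two kinds of variations.

In the first, only $(\log\delta_\alpha,\zeta_\alpha)$ varies, for one $\alpha$, with a unit velocity $(\sigma,\dot\zeta)$.
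Let $Z\in\mathcal Z$ be the derivative at $t=0$ of
$e^{-at\sigma/2}U\big(e^{-t\sigma}(x+\zeta_\alpha)-\zeta_\alpha-t\dot\zeta\big)$.
Integration by parts in the limit of \eqref{dF} gives
\begin{equation}\label{dF1}
\delta^{-\theta}dF(\dot z)=p\,c_\alpha\cdot\int\chi U^pZ+o(|c_\alpha|).
\end{equation}

In the second, only the $\xi_i$ move.
Then $\dot\chi_\alpha=-Y_i\chi_\alpha$, where $Y_i$ is the velocity field of $\exp_{\xi_i(t)}\circ\,\Pi_t\circ\exp_{\xi_i}^{-1}$ and $\Pi_t$ is parallel transport. This field satisfies
\begin{equation}\label{Yi}
Y_i(\xi_i)=\dot\xi_i,\qquad|\nabla Y_i|\le C|\dot\xi_i|\,d(\cdot,\xi_i).
\end{equation}

\begin{prop}\label{red}
If $\ep$ is small and $dF(z)=0$, then $u=\mg u^q$.
\end{prop}
\begin{proof}
By \eqref{dF1}, $c_{il}=0$ for $l<m_i$.
Hence a motion of $\xi_i$ contributes to \eqref{dF} only through the last bubble $(i,m_i)$.
At the scale of that bubble, $Y_i$ is a translation up to $o(1)$.
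Together with the variation of $\delta_{im_i}$, this gives $c_{im_i}=0$.
\end{proof}

\section{Expansion of the reduced energy}\label{secen}
Set $\widehat F=F/(\mm^2\bep\,\delta^\theta)$ and $\Psi=\Psi^{\rm site}+\Psi^{\rm tower}$, where
\[
\Psi^{\rm site}=\sum_im_i\tau_i-\frac12\sum_{i\ne j}\frac{e^{\tau_i+\tau_j}}{(k\bar d(\xi_i,\xi_j))^a},\qquad
\Psi^{\rm tower}=\sum_i\sum_{l<m_i}\Big[(m_i-l)t_{il}-\frac{e^{t_{il}}}{(1+|\zeta_{il}|^2)^{a/2}}\Big].
\]

\begin{prop}\label{expand}
Let $e_i=|\dot\xi_i|+k\sum_{|j-i|=1}|\dot\xi_i-\dot\xi_j|$. Then
\[
|d\widehat F(\dot z)-d\Psi(\dot z)|\le o(1)\Big(\sum_i(e_i+|\dot\tau_i|)+\sum_{i,l}(|\dot t_{il}|+|\dot\zeta_{il}|)\Big).
\]
\end{prop}
It is essential that the factor $k$ multiplies only differences of velocities.
By linearity, it suffices to prove the proposition for each kind of variation.

\subsection{Variations of one bubble}
Fix $\alpha=(i,l)$. We use the coordinates $x=x_\alpha$, multiply $u$ by $\delta_\alpha^b$, and write $\zeta=\zeta_\alpha$. Let
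\[
D=\{\ep^{1/a}\le|x+\zeta|\le c\ep^{-1/a}\},
\]
with $c$ so small that $D\subset B_i$.
On $D$ we have $\sfc=c_\alpha\cdot\chi$ and $u\asymp U$.
The function $\varphi=(u/U-1)\one_D$ is bounded and tends to zero in $L^2$.
Here and below, norms refer to $U^{p+1}dx$. The complement of $D$ has measure $O(\ep^{N/a})=o(\ep)$.

Let $V$ be the rescaled potential $\mg(u^q\one_{M\setminus D})$.
The rescaled potential of $W_\alpha^q\one_{M\setminus D}$ is at most $C\ep^{N/a}(1+|x+\zeta|^{-a})$.
So Lemma \ref{pot} gives
\begin{equation}\label{Vb}
V\le C\ep(1+|x+\zeta|^{-a})\quad\text{on }D.
\end{equation}
The same lemma shows that, locally uniformly off $-\zeta$, the function $V$ differs by $o(\ep)$ from the rescaling of $\sum_{\alpha'\ne\alpha}\mg U_{\alpha'}^q$.
Therefore
\[
V=V_0+V_1|x+\zeta|^{-a}+o(\ep),
\]
where $V_1=\mm\bep e^{t_{il}}$ for $l<m_i$, $V_1=0$ for $l=m_i$, and
\[
V_0=\bep e^{t_{i,l-1}}U(\zeta_{i,l-1})\quad\text{if }l>1,\qquad
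V_0=\mm\bep\sum_{j\ne i}\frac{e^{\tau_i+\tau_j}}{(k\bar d(\xi_i,\xi_j))^a}\quad\text{if }l=1.
\]
In the last formula we replaced $G$ by $\bar d^{-a}$, using
\begin{equation}\label{far}
\sum_{j\ne i}|i-j|^{-a}\big(|i-j|/k\big)^\beta=o(1).
\end{equation}

On $B_i$, the kernel and the volume element are Euclidean up to a relative error $O(k^{-\beta})=O(\ep^2)$. Thus
\[
(1-c_\alpha\cdot\chi)(1+\varphi)=\mi\big(U^\ep(1+\varphi)^q\one_D\big)+V/U+O(\ep^2)\quad\text{on }D.
\]
Expanding and using $\mi1=1$, we obtain on all of $\mr^N$
\begin{equation}\label{lin}
\varphi-p\mi\varphi-c_\alpha\cdot\chi=\one_DV/U+\ep\,\mi(\log U)+\mathcal R,
\end{equation}
where
\[
|\mathcal R|\le C\Big(|c_\alpha||\varphi|+\ep^2+\one_{D^c}+\mi\big(\varphi^2+\ep^2\log^2U+\one_{D^c}\big)\Big).
\]
Put $\nu=\|\varphi\|_2+|c_\alpha|=o(1)$.
Since $\|\mi\varphi^2\|_2\le C\|\varphi^2\|_r\le C\nu^{2/r}$, we have
\[
\|\mathcal R\|_2=o(\nu+\sqrt\ep),\qquad \|\mathcal R\|_1\le C\nu^2+o(\ep).
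\]
By \eqref{Vb}, $V/U$ is bounded on $D$ and $\|\one_DV/U\|_t\le C\ep$ for $t<N/a$.
Hence $\|\one_DV/U\|_2=o(\sqrt\ep)$.
The constraint gives $\int\chi\varphi U^{p+1}=O(\ep+\nu^2)$.
By \eqref{iso}, it follows that $\nu=o(\sqrt\ep)$, and so $\|\mathcal R\|_1=o(\ep)$.

Pairing \eqref{lin} with the bounded function $Z/U$, for $Z\in\mathcal Z$, we get by dominated convergence
\[
p\,c_\alpha\cdot\int\chi U^pZ=-p\int U^{p-1}Z\big(V_0+V_1|x+\zeta|^{-a}\big)-\ep\int U^pZ\log U+o(\ep).
\]
In particular $c_\alpha=O(\ep)$.
The integrals on the right are derivatives of explicit expressions, because $\int U^p=\mm$ and $|x|^{-a}*U^p=U$.
With $\varsigma_\alpha=\frac a2\log\delta_\alpha$, formula \eqref{dF1} becomes
\[
\delta^{-\theta}\partial_{\varsigma_\alpha}F=\frac{E\ep}{p+1}-\mm V_0+V_1U(\zeta)+o(\ep),\qquad
\delta^{-\theta}\nabla_{\zeta_\alpha}F=-V_1\nabla U(\zeta)+o(\ep).
\]
Up to constants, $\tau_i=\varsigma_{i1}$ and $t_{il}=\varsigma_{i,l+1}-\varsigma_{il}$.
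So, after division by $\mm^2\bep$, these are the derivatives of $\Psi$ up to $o(1)$.

\subsection{Motions of the sites}
\noindent\textsc{Step 1. Extension of the velocities.}
For $\rho(x)\le t\le3k$, put
\[
\ma(x,t)=t^{-1}\sum\{e_l:\ k\,d(x,\xi_l)\le C_0t\},
\]
where the constant $C_0$ may be enlarged a finite number of times.
Two sites in $B(x,Ct/k)$ are joined by a path of $O(t)$ sites, and this ball contains at least $ct$ sites.
Hence such sites satisfy
\[
|\dot\xi_i-\dot\xi_j|\le(t/k)\ma(x,t),\qquad|\dot\xi_i|\le C\ma(x,t).
\]
Take a Whitney partition of unity at the scale $\rho/k$.
On each of its balls use the velocity of a nearest site, add these up, and project to $TM$.
Then use a cut-off in $2B_i$ to make the result equal to $Y_i$ on $B_i$.
We obtain a smooth field $Y$ with
\[
|Y(x)|+|DY(x)|\le C\ma(x,\rho(x)),\qquad|Y(x)-Y(y)|\le Cd(x,y)\,\ma(x,t(x,y)),
\]
where $t(x,y)=\rho(x)+k\,d(x,y)$.
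By \eqref{dF} and Lemma \ref{poh},
\[
dF(\dot z)=-\frac12\iint G^Yd\mu\,d\mu.
\]
By \eqref{YK},
\begin{equation}\label{GY}
|G^Y(x,y)|\le CG(x,y)\big[\ma(x,\rho(x))+\ma(y,\rho(y))+\ma(x,t(x,y))\big].
\end{equation}

\medskip\noindent\textsc{Step 2. Pairs in one ball.}
On $B_i\times B_i$, \eqref{Yi} and Lemma \ref{green} give $|G^Y|\le Ck^{-\beta}e_iG$.
Since $\int_{B_i}u^{q+1}\le C\delta^\theta$, these pairs contribute $O(\ep^2\delta^\theta\sum e_i)$.

\medskip\noindent\textsc{Step 3. The main term.}
Let $B_i'=B(\xi_i,\Lambda\delta_{i1})$ and $\lambda=\Lambda^{-2s}+o(1)$. Then $\mu(B_i')=\mm\delta_{i1}^{a-b}(1+O(\lambda))$.
On $B_i'\times B_j'$ with $i\ne j$, we have
\[
\big|G^Y-Y(\bar d^{-a})(\xi_i,\xi_j)\big|\le C\big(\Lambda k\delta+d(\xi_i,\xi_j)^\beta\big)\,d(\xi_i,\xi_j)^{-a}\ma(\xi_i,t(\xi_i,\xi_j)).
\]
This follows from \eqref{YK}, \eqref{Yi} and the smoothness of $\bar d^2$.
For each dyadic $T$, the sum of $\ma(\xi_i,t(\xi_i,\xi_j))$ over pairs with $T\le|i-j|<2T$ is at most $CT\sum e_l$.
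Summing over $T$, we see that these pairs contribute
\[
\mm^2\bep\,\delta^\theta\Big(d\Psi^{\rm site}(\dot z)+O(\lambda)\sum e_l\Big).
\]

\medskip\noindent\textsc{Step 4. The remaining pairs.}
Let $\mu'$ be the restriction of $\mu$ to $M\setminus\bigcup B_i'$.
By \eqref{tail}, $\mg\mu\le CW$ and $\mg\mu'\le C\lambda W$.
The mean of $W$ over a ball $B$ of radius $T/k$, with $1\le T\le Ck$, is at most $C\ep\delta^{-b}T^{1-a}$. Hence
\begin{equation}\label{growth}
\mu(B)\le C\delta^{a-b}T,\qquad\mu'(B)\le C\lambda\delta^{a-b}T.
\end{equation}
By \eqref{GY} and symmetry, the coefficient of $e_l$ in the remaining integral is at most
$C\sum_TT^{-1}\iint_{\mathcal D_T}G\,d\mu\,d\mu$.
Here $T\ge1$ is dyadic, and $\mathcal D_T$ consists of the remaining pairs with $k\,d(x,\xi_l)\le CT$ and $t(x,y)\ge T$.

Fix $x$ and a small constant $c$.
If $k\min_id(x,\xi_i)\ge cT$, then $W(x)\le C\ep\delta^{-b}T^{1-a}$.
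Otherwise $(x,y)\in\mathcal D_T$ forces $k\,d(x,y)\ge cT$, because $x$ and $y$ are not in the same $B_i$, and we use \eqref{growth}.
In both cases the integral in $y$ is at most $C\ep\delta^{-b}T^{1-a}$, with an extra factor $\lambda$ if $\mu$ is replaced by $\mu'$.

In each remaining pair, one point lies outside $\bigcup B_i'$.
So \eqref{growth} bounds the coefficient of $e_l$ by
\[
C\lambda\ep\delta^\theta\sum_TT^{1-a}\le C\lambda\ep\delta^\theta.
\]
Since $\Lambda$ is arbitrary, Proposition \ref{expand} follows. \qed

\section{Critical points of the reduced energy}\label{seccrit}
Fix a net as in Proposition \ref{net}, with $\ell_0$ small in terms of $(M,\hh)$ and $a$.
Let $R$ be a large parameter, and let $k$ be large in terms of $R$.
In this section $C$ and $c$ may depend on the net but not on $R$ or $k$. Constants $C_R$ may also depend on $R$.

\subsection{A chain between two large bubbles}
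For an edge $e$, put $L=k\ell_e(y^0)$ and $n=\lfloor L\rfloor$.
Define $\lambda_e>0$ by $\lambda_e^2\,\ell_e(y^0)\sum_{h\ge1}h^{-a}=\omega_e$.
Assign the masses $\lambda_0=\lambda_{n+1}=R^a$ and $\lambda_1=\dots=\lambda_n=\lambda_e$.
Let $0=r_0<r_1<\dots<r_{n+1}=L$ minimize
\[
\mathcal E_e=\sum_{i<j}J_{ij},\qquad J_{ij}=\lambda_i\lambda_j|r_i-r_j|^{-a},
\]
and write $g_i=r_{i+1}-r_i$ for the gaps.

\begin{lemma}\label{chain}
We have $\mathcal E_e/k\to\omega_e$ as $k\to\infty$.
There are $c_0=c_0(a)>0$ and $C_1$, independent of $R$ and $k$, such that:
\begin{enumerate}
\item[(i)] all gaps are at least $c_0$, and those meeting $[C_1R,L-C_1R]$ are at most $1/c_0$;
\item[(ii)] $g_0\asymp g_n\asymp R$, and $g_i^a\le CR$ for $0<i<n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Equally spaced points give the upper bound for $\mathcal E_e$.
Jensen's inequality and $\sum_i(r_{i+h}-r_i)\le hL$ give the lower bound.
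The Euler--Lagrange equations say that the tension
\[
T=\sum_{l\le i<j}\frac{J_{lj}}{r_j-r_l}
\]
does not depend on $i\in\{0,\dots,n\}$.
Multiplying by $g_i$ and summing gives $TL=\mathcal E_e$, so $T\to\lambda_e^2\sum h^{-a}$.
This implies $g_i\ge c_0$.

If $r_1$ is moved to the midpoint of the gap with index $\lfloor n/2\rfloor$, its total interaction there is at most $C$.
By minimality $J_{01}\le C$, that is, $g_0\ge cR$. The same holds for $g_n$.

The terms of $T$ with $l=0$ or $j=n+1$ add up to at most
\[
CR^a\big(r_{i+1}^{-a}+(L-r_i)^{-a}\big)+o(1).
\]
This is less than $T/2$ if the gap meets $[C_1R,L-C_1R]$ and $C_1$ is large.
The other terms are absent for $i\in\{0,n\}$, and otherwise add up to at most $C(a)\lambda_e^2g_i^{1-a}$.
This proves (i), and also $g_0,g_n\le C_1R$.

Finally, let $i\ge1$ and $r_{i+1}\le C_1R$.
The Euler--Lagrange equation for $r_i$ gives $c/R\le R^ar_i^{-a-1}\le Cg_i^{-a}+o(1)$.
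The other end is symmetric.
\end{proof}

We take as sites the vertices of the net, which we call \emph{hubs}, together with the interior points of all the chains.
Consecutive points of a chain are neighbours.
Sums involving $J_{ij}$ run over unordered pairs on a common edge.
Put $\kappa_i=\sum_jJ_{ij}$.
By the lemma, $\kappa_i\asymp1$ at interior sites and $\kappa_i\asymp R$ at hubs.
For a large integer $n_0$, we choose the heights
\[
m_i=\lceil n_0\kappa_i\rceil.
\]

\subsection{Coordinates and linear theory}
Let $y$, near $\mathcal O$, be the position of the hubs.
Along the segment representing $e$, use Fermi coordinates, rescaled so that the segment is $[0,L]\bt$ with $|\bt|=1$.
Let $\xi_i$ have coordinates $r_i\bt+v_i$, where $v_i=0$ at hubs. Write
\[
\tau_i=\log\lambda_i+\tfrac12\log n_0+\sigma_i+\tfrac a2\log\big(\ell_e(y)/\ell_e(y^0)\big),
\]
omitting the last term at hubs.
Then $y$ and $w=(v,\sigma)$ are coordinates for $(\xi,\tau)$.
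We split $w$ into $w^+=v^\perp$ and $w^-=(v^\parallel,\sigma)$, using the components normal and tangential to $\bt$.

For $i<j$ on a common edge, put
\[
x_{ij}=\frac{v_j-v_i}{r_j-r_i},\qquad|w|_{ij}=|\sigma_i|+|\sigma_j|+|x_{ij}|+\frac{|v_i|}L,
\]
and define
\[
\|w\|^2=\sum J_{ij}|w|_{ij}^2,\qquad\|w\|_1=\sum J_{ij}|w|_{ij},\qquad\|w\|_\infty=\max|w|_{ij}.
\]
When $\|w\|_\infty$ is small,
\[
k\,d(\xi_i,\xi_j)=\frac{\ell_e(y)}{\ell_e(y^0)}\,|r_i-r_j|\,S_{ij},
\]
where $S_{ij}$ is a fixed smooth function of $(y,r_i/L,r_j/L,v_i/L,x_{ij})$.
Up to second order in $w$, it equals $1+x_{ij}^\parallel+\frac12|x_{ij}^\perp|^2+\frac12K_{ij}$.
Here $K_{ij}$ is a quadratic form in $(v_i^\perp,v_j^\perp)/L$ of norm at most $C(M)\ell_0^2$, which comes from the curvature. Let
\[
\Psi_1(y,w)=\sum\kappa_i\sigma_i-\sum J_{ij}e^{\sigma_i+\sigma_j}S_{ij}^{-a}.
\]
By the choice of $r_i$ and $\kappa_i$, the point $w=0$ is critical for every $y$.
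The Hessian there is $Q^+(w^+)-Q^-(w^-)$, where
\[
Q^+=a\sum J_{ij}\big(|x_{ij}^\perp|^2+K_{ij}\big),\qquad
Q^-=\sum J_{ij}\big[(\sigma_i+\sigma_j-ax_{ij}^\parallel)^2+a(x_{ij}^\parallel)^2\big].
\]
For an interior site, put $\rho_i=\min\{r_i,L-r_i\}$.

\begin{lemma}\label{coerc}
We have $Q^\pm(w^\pm)\asymp\|w^\pm\|^2$, and
\begin{equation}\label{hardy}
\|w\|_\infty\le CR^{1/2}\|w\|,\qquad\sum_i\sigma_i^2+\sum_{\rm interior}\frac{|v_i|^2}{\rho_i^2}\le C\|w\|^2.
\end{equation}
Moreover, if $|Q^\pm(w^\pm,\dot w^\pm)|\le\|\dot w^\pm\|_1$ for all $\dot w^\pm$, then $\|w^\pm\|_\infty\le C_R$.
\end{lemma}
\begin{proof}
On one edge, let $\Sigma=\sum J_{ij}|x_{ij}|^2$.
By the Cauchy--Schwarz inequality and Lemma \ref{chain},
\[
\max|v_i|^2\le\big(C(a)\lambda_e^{-2}L+C_R\big)\Sigma.
\]
Hence $\mathcal E_e\max|v_i|^2/L^2\le C(a)\Sigma$.
If $\ell_0$ is small, the terms $K_{ij}$ can be absorbed, and $Q^+\asymp\|w^+\|^2$.

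The form $Q^-$ controls $\sum J_{ij}(\sigma_i+\sigma_j)^2$. The identity
\[
2\sigma_i=(\sigma_i+\sigma_{i+1})+(\sigma_i+\sigma_{i+2})-(\sigma_{i+1}+\sigma_{i+2})
\]
shows that it controls $\sum\sigma_i^2$ over the sites with $\rho_i\ge C_1R$.
For $0<r_i\le2C_1R$ we have $J_{0i}\asymp1$.
There are at most $CR$ such sites, and at least $cR$ of them have $r_i\ge C_1R$.
This gives first $R\sigma_0^2\le CQ^-$, and then $\sum\kappa_i\sigma_i^2\le CQ^-$.
So $Q^-\asymp\|w^-\|^2$.

The first part of \eqref{hardy} holds because $J_{i,i+1}\ge c/R$ and each $x_{ij}$ is an average of the $x_{l,l+1}$.
For the second, note that $v_i/r_i=x_{0i}$. This controls the sites with $r_i\le2C_1R$.
It also yields a site with $C_1R\le r_i\le2C_1R$ and $|v_i|^2\le CR\Sigma$.
From that site up to the middle of the edge, we apply the discrete Hardy inequality.

In the rest of the proof, constants may depend on $R$.
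Testing with $w^\pm$ gives $\|w^\pm\|\le C\sqrt k$, and thus $|v_i|\le Ck$.
So the terms $K_{ij}$ can be moved to the right-hand side.
Use the variables $\mathsf w=(\sigma_i,x_{i,i+1})$ belonging to $w^\pm$. Their $\ell^1$ norm is equivalent to $\|w^\pm\|_1$.
They are subject only to the constraint $\sum g_ix_{i,i+1}=0$ on each edge.

The rest of $Q^\pm$ is given by a matrix $\mathsf A$ which is uniformly positive definite on $\ell^2$, even without the constraints.
Its entries satisfy $|\mathsf A_{ij}|\le C(1+|i-j|)^{-a}$.
The vector $\mathsf A\mathsf w$ is the sum of a bounded vector and of the terms with Lagrange multipliers.
These multipliers are bounded, since $\|\mathsf A\mathsf w\|_{\ell^2}\le C\sqrt k$ and each edge has at least $ck$ sites.
Thus $\|\mathsf A\mathsf w\|_{\ell^\infty}\le C$.

We conclude with a standard commutator argument (compare \cite{Ja}).
Fix a site $j$ and put $\psi_i=(1+|i-j|/h)^{-1}$.
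Then $|\psi_i-\psi_l|\le\psi_l|i-l|/h$.
Since $a>2$, Schur's test gives $\|[\mathsf A,\psi]\mathsf w\|_{\ell^2}\le Ch^{-1}\|\psi\mathsf w\|_{\ell^2}$.
For a fixed large $h$, it follows that
\[
|\mathsf w_j|\le\|\psi\mathsf w\|_{\ell^2}\le C\|\psi\mathsf A\mathsf w\|_{\ell^2}\le C.\qedhere
\]
\end{proof}

\subsection{An isolating block}
\begin{prop}\label{crit}
There are $R$, $n_0$, $A$ and $\ep_0$ such that $F$ has an admissible critical point whenever $0<\ep<\ep_0$ and $k^{-\beta}\le\ep^2$.
\end{prop}
\begin{proof}
\textsc{Step 1. The block.}
By the Morse--Bott lemma, there is a tubular neighbourhood of $\mathcal O$ with fibre coordinates $y^\pm$ in which $\Phi=\text{const}+|y^+|^2-|y^-|^2$.
Put $\eta_1=R^{(1-a)/2}$. Since $a>2$,
\begin{equation}\label{eta}
R^{3/2-a}\ll\eta_1\ll R^{-1/2}\qquad\text{as }R\to\infty.
\end{equation}
For small $\eta_2>0$, let $B^\pm$ be the convex set of all $w^\pm=w'+w''$ with $\|w'\|\le\eta_1$ and $\|w''\|_\infty\le\eta_2$.
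For small $\varrho>0$, let $\mathcal B$ be the compact set of configurations with
\[
|y^\pm|\le\varrho,\qquad w^\pm\in B^\pm,\qquad|\zeta_{il}|\le1/4,\qquad|t_{il}-\log(m_i-l)|\le a.
\]
By \eqref{hardy} and \eqref{eta}, $\|w\|_\infty$ is small on $\mathcal B$.
Since the net is embedded, a neighbourhood of $\mathcal B$ is admissible for some $A=A(R,n_0)$.

\medskip\noindent\textsc{Step 2. The derivatives.}
Up to a constant,
\[
\frac{\Psi^{\rm site}}{n_0}=\frac a2\sum_e\Big(\sum_{i\text{ interior to }e}\kappa_i\Big)\log\ell_e(y)
+\Psi_1+\Psi_2+\Psi_3+\sum_i\Big(\frac{m_i}{n_0}-\kappa_i\Big)\tau_i.
\]
The term $\Psi_2$ corrects the pairs on a common edge which contain a hub. These carry an extra factor $1+O(\varrho)$ depending only on $y$. Thus
\[
|\partial_w\Psi_2(\dot w)|\le C\varrho R^{1/2}\|\dot w\|.
\]
The term $\Psi_3$ collects the pairs with no common edge.
Two such interior sites satisfy $k\,d(\xi_i,\xi_j)\ge c(\rho_i+\rho_j)$. If one of the two is a hub, their distance is at least $c$.
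Since $\rho_i\ge cR$, estimate \eqref{hardy} gives
\[
|\partial_w\Psi_3(\dot w)|\le C\sum_{\rm interior}\rho_i^{1-a}\Big(|\dot\sigma_i|+\frac{|\dot v_i|}{\rho_i}\Big)+o(1)\|\dot w\|
\le CR^{3/2-a}\|\dot w\|.
\]
The Taylor remainder in $\partial_w\Psi_1(\dot w)$ is at most
\[
C\sum J_{ij}|w|_{ij}^2|\dot w|_{ij}\le CR^{1/2}\eta_1^2\|\dot w\|+C\eta_2^2\|\dot w\|_1.
\]
Proposition \ref{expand} and the Hahn--Banach theorem now give
\begin{equation}\label{vert}
n_0^{-1}\partial_w\widehat F=Q^+(w^+,\cdot)-Q^-(w^-,\cdot)+\mathsf g'+\mathsf g'',
\end{equation}
where
\begin{align*}
|\mathsf g'(\dot w)|&\le C\big(R^{1/2}\eta_1^2+R^{3/2-a}+\varrho R^{1/2}\big)\|\dot w\|,\\
|\mathsf g''(\dot w)|&\le C_R\big(\eta_2^2+n_0^{-1}+o(1)\big)\|\dot w\|_1.
\end{align*}

To differentiate in $y$, we keep $w^-$ fixed and transport $w^+$ by metric connections on the bundles $\bt^\perp$.
This preserves all our norms, and $e_i\le C_R|\dot y|$.
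We have $\sum_{i\text{ interior to }e}\kappa_i=2\mathcal E_e+O(R)$ and
\[
|\partial_y\Psi_1|\le C\|w\|_1\le C(k\eta_2+\sqrt k),\qquad|\partial_y\Psi_2|+|\partial_y\Psi_3|\le C_R.
\]
Therefore
\begin{equation}\label{hor}
(kn_0)^{-1}\partial_y\widehat F=a\,d\Phi+O(\eta_2+n_0^{-1})+o(1).
\end{equation}

\medskip\noindent\textsc{Step 3. The flow.}
Consider the smooth vector field which is minus the gradient of $\widehat F/n_0$ in each group of variables.
For $w$ we use the inner product $Q^+\oplus Q^-$, and for $(t,\zeta)$ the standard one.
For $y$ we use a metric in which $\nabla\Phi=2y^+-2y^-$.
The function $\widehat F$ decreases strictly along this field, except at its critical points.

Choose, in this order, $R$ large, $\varrho$ small, $\eta_2$ small, $n_0$ large and $\ep_0$ small.
By \eqref{eta}, \eqref{vert} and Lemma \ref{coerc}, the flow then satisfies
\[
\dot w^\pm\in\mp w^\pm+\tfrac12B^\pm.
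\]
So it points strictly inwards where $w^+\in\partial B^+$, and strictly outwards where $w^-\in\partial B^-$.
By \eqref{hor}, it points strictly inwards on $|y^+|=\varrho$ and strictly outwards on $|y^-|=\varrho$.
By Proposition \ref{expand} and the form of $\Psi^{\rm tower}$, it points strictly inwards on $|\zeta_{il}|=1/4$ and strictly outwards on $|t_{il}-\log(m_i-l)|=a$.
Thus the exit set $\mathcal B^-$ is the union of the closed faces of outward type.

Suppose that $\widehat F$ has no critical point in $\mathcal B$.
Then every orbit leaves $\mathcal B$, and the exit time is continuous. So $\mathcal B^-$ is a deformation retract of $\mathcal B$. This is Wa\.zewski's principle; see \cite{Co}.
On the other hand, contracting $\zeta$, $w^+$ and $y^+$ deforms $(\mathcal B,\mathcal B^-)$ to a disc bundle over $\mathcal O$ relative to its sphere bundle.
By the Thom isomorphism, $H_*(\mathcal B,\mathcal B^-;\mathbb Z_2)\ne0$. This is a contradiction.
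\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2} and some remarks}
By \eqref{coer}, solutions satisfy $\|u\|_{H^s(M)}^2\asymp\int_Mu^{q+1}$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $\ep\in(0,\ep_0)$. We may assume $\theta<1$.
For each $k\ge\ep^{-2/\beta}$, Propositions \ref{crit} and \ref{red} give a solution $u_k\asymp\sum W_\alpha$ with $\asymp k$ bubbles.
Hence $\|u_k\|_\infty\ge c\delta^{-b}\to\infty$.
By \eqref{growth}, $\int u_k^q\le Ck\delta^{a-b}$, which tends to zero because $a-b>a/2>1$.
Finally, $\int_{B_i}u_k^{q+1}\asymp\delta^\theta$, and $u_k\le C\delta^{-b}$ outside the balls $B_i$.
Thus $\int_Mu_k^{q+1}\asymp k\delta^\theta\asymp k^{1-\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The hypothesis says that $\gamma:=a-b<1$.
Let $u=\mg u^q$. Constants may depend on $\ep$, but not on $u$.
Since $u\ge c\mu(M)$, we have $\mu(M)\le C$.
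Put $\vartheta(x,r)=r^{-\gamma}\mu(B(x,r))$, and write $B_t=B(x,t)$.

\medskip\noindent\textsc{Step 1.}
We claim that there is $r_*>0$ with the following property.
If $r\le r_*$, $\sigma<1/16$, $t\in[r/4,r/2]$ and $\Omega=\{|d(x,\cdot)-t|\le2\sigma r\}$, then
\begin{equation}\label{locpoh}
\int_{B_{r/4}}u^{q+1}\le C_\sigma\,\mu(B_r)\sup_\Omega u.
\end{equation}
Apply Lemma \ref{poh} with $\sfc=0$, where $Y$ equals $\frac12\nabla d(x,\cdot)^2$ on $B_t$ and is cut off in $B_{t+\sigma r}$.
On $B_t\times B_t$,
\[
G^Y=\Big(\frac{2N}{q+1}-a+O(r^\beta)\Big)G\le-cG,
\]
because $q>p$. Everywhere, $|G^Y|\le C_\sigma G$. Hence
\[
\int_{B_t}u^{q+1}=\iint_{B_t\times M}G\,d\mu\,d\mu\le C_\sigma\iint_{B_{t+\sigma r}\times(M\setminus B_t)}G\,d\mu\,d\mu.
\]
On the right, pairs with a point in $\Omega$ contribute at most $2\int_\Omega u\,d\mu$.
For the other pairs, $G(y,y')\le C_\sigma G(y'',y')$, where $y''$ is any fixed point of $\Omega$.
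This proves \eqref{locpoh}.

\medskip\noindent\textsc{Step 2.}
Write $u=u_1+u_2$, where $u_2=\mg(u^q\one_{B_r})$.
The values of $u_1$ on $B_{r/2}$ are comparable to each other, and $\int_{B_r}u_1^q\le\mu(B_r)$.
So $u_1\le C_0\vartheta(x,r)^{1/q}r^{-b}$ on $B_{r/2}$.
We claim that there is $\eta>0$ such that, for all $x$ and all $r\le r_*$,
\begin{equation}\label{epsreg}
\vartheta(x,r)\le\eta\quad\Longrightarrow\quad u(x)\le2C_0\eta^{1/q}r^{-b}.
\end{equation}
Since $u$ is bounded, this holds for all sufficiently small $r$.
It therefore suffices to pass from the radius $\sigma r$ to the radius $r$, for a fixed small $\sigma$.

Let $\vartheta(x,r)\le\eta$. Call $y\in B_{3r/4}$ bad if $\vartheta(y,\sigma r)>\eta$.
The bad points are covered by at most $\sigma^{-\gamma}$ balls of radius $2\sigma r$.
Since $\gamma<1$, for small $\sigma$ we can choose $t$ so that $\Omega$ contains no bad point.
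By \eqref{locpoh} and \eqref{epsreg} at the radius $\sigma r$, the mean of $(\eta^{-1/q}r^bu)^{q+1}$ over $B_{r/4}$ is at most $C_\sigma$.
The mean of $\eta^{-1/q}r^bu_2$ is at most $C\eta^{1-1/q}$.
By interpolation, the mean of $(\eta^{-1/q}r^bu_2)^q$ tends to zero with $\eta$.

Choose $\sigma$ small, and then $\eta$ small. For $y\in B_{r/8}$ we obtain
\[
\mu(B(y,\sigma r))\le C\eta r^\gamma\sigma^N\le\eta(\sigma r)^\gamma.
\]
Thus $B_{r/8}$ contains no bad point, and $u^q\le C_\sigma\eta r^{-bq}$ there.
Hence $u_2(x)\le C_\sigma\eta r^{-b}\le C_0\eta^{1/q}r^{-b}$ for small $\eta$. This proves \eqref{epsreg}.

\medskip\noindent\textsc{Step 3.}
Take $r=r_*$ and any $x$.
The points with $\vartheta(y,\sigma'r_*)>\eta$ are covered by $C(\sigma')^{-\gamma}$ balls of radius $2\sigma'r_*$.
For a fixed small $\sigma'$, one of the annuli in Step 1 avoids them.
Then \eqref{locpoh} and \eqref{epsreg} give $\int_{B(x,r_*/4)}u^{q+1}\le C$.
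Finitely many such balls cover $M$.
\end{proof}

We end with two remarks.

First, the operator enters only through Lemma \ref{green} and elliptic regularity.
The proofs therefore also apply, with $s=1$, to any coercive operator $-\Delta+f$ on a closed connected manifold.
Theorem \ref{thm1} then holds for $N\ge5$.

Second, two questions remain open here.
We do not know whether the energy is bounded for $(N,s)=(3,1/2)$.
Also, the bound in Theorem \ref{thm2} depends on $\ep$, and for $N\le2+2s$ we do not decide whether solutions blowing up as $\ep\to0$ exist for every $f$.

\appendix
\section{Proof of Lemma \ref{green}}\label{appA}
\noindent\textsc{Step 1. The singularity.}
By \cite{JS,GZ}, $P$ is a self-adjoint classical pseudodifferential operator with principal symbol $|\xi|^{2s}$.
Let $Q$ be a parametrix of $P$.
It differs by an operator of order $-2s-1$ from the operator with kernel $c\bar d^{-a}$.
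The standard estimates for kernels of pseudodifferential operators give $Q-c\bar d^{-a}\in\mk^{a-\beta}$.

The classes $\mk^t$ are stable under multiplication by $C^1$ functions.
Also $\mk^t\circ\mk^{t'}\subset\mk^{t''}$ whenever $0<t''<N$ and $t''\ge t+t'-N$.
Indeed, a change of variables by the flow of $Y$ gives
\[
Y(K\circ K')=YK\circ K'+K\circ YK'+K\circ(\operatorname{div}Y)K'.
\]
Put $\mathsf L=P+f$ and $T=1-Q\mathsf L\in\mk^a$. Then
\[
\mathsf L^{-1}=\sum_{j<m}T^jQ+\sum_{j<m}T^mQ^*(T^*)^j+T^m\mathsf L^{-1}(T^*)^m.
\]
For large $m$, $T^m$ maps $L^2$ to $C^{1,\beta}$, so the last term has a $C^1$ kernel.
All the other terms except $Q$ belong to $\mk^{a-\beta}$.
It remains to show that the Green's function is positive off the diagonal.

\medskip\noindent\textsc{Step 2. A maximum principle.}
Let $u\ge0$ be smooth, $u\not\equiv0$ and $u(x_0)=0$. We claim that $Pu(x_0)<0$.
Let $\mathsf r$ be the geodesic defining function and $\mathsf z=N/2+s$.
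By \cite{GZ}, the equation $-\Delta_{g^+}V=\mathsf z(N-\mathsf z)V$ has a solution
\[
V=\mathsf r^{N-\mathsf z}F_1+\mathsf r^{\mathsf z}F_2,\qquad F_1=u(1+\text{const}\cdot H\mathsf r)+O(\mathsf r^2),
\]
with $F_1,F_2$ smooth, and $Pu$ is a negative multiple of $F_2|_M$.
The negative part of $V$ is an $L^2$ subsolution, so it vanishes by \eqref{coer}. Hence $V>0$.
The function $\mathsf r^{\mathsf z}+\mathsf r^{\mathsf z+1/2}$ is a subsolution near $M$, and the same argument gives $V\ge c\mathsf r^{\mathsf z}$.
Since $N-\mathsf z+2>\mathsf z$, we conclude that $F_2(x_0)>0$.
In particular, the kernel of $P$ is nonpositive off the diagonal.

\medskip\noindent\textsc{Step 3. Positivity.}
Suppose first that $f$ is smooth.
For a smooth $h>0$, the function $(\mathsf L+\lambda)^{-1}h$ is positive for large $\lambda$.
By Step 2, it stays positive as $\lambda$ decreases to $0$. Thus $G\ge0$.
If $G(x_0,y)=0$ with $x_0\ne y$, split $G(\cdot,y)$ into a nonzero smooth nonnegative part and a nonnegative part supported near $y$.
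Step 2 gives $\mathsf LG(\cdot,y)(x_0)<0$, which is absurd.

For general $f$, take a smooth $f_1\ge f$ uniformly close to $f$.
The Neumann series shows that the Green's function of $P+f$ is at least that of $P+f_1$. \qed

\section{Proof of Proposition \ref{net}}\label{appB}
Call two points \emph{adjacent} if their distance lies in $(0,\ell_0)$.
A vector field on a subset of $M$ is \emph{expanding} if, to first order, it decreases no distance between adjacent points.
Let $\mathfrak k$ be the space of Killing fields.

A \emph{star} at $x$ is a function $S(x',y)=\sum_jc_j\log d(x',y_j)$, with $c_j>0$ and each $y_j$ adjacent to $x$, which has a nondegenerate local minimum in $x'$ at $x$.
Since $N\ge3$, the function $\sum_{j,\pm}\log|x\pm\mathbf e_j|$ on $\mr^N$ has a nondegenerate minimum at $0$.
By perturbing this model, we find a finite set $V_0$ such that every $x\in M$ has a star $S_x$ with $2N$ legs ending in $V_0$, uniformly close to a small copy of the model.
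In particular, an expanding field $v$ defined on a set containing $V_0$ satisfies
\begin{equation}\label{expb}
\sup|v|\le C\max_{V_0}|v|.
\end{equation}

\medskip\noindent\textsc{Step 1. Rigidity.}
We claim that there is a finite set $V_1\supset V_0$ such that, for every finite $V'\supset V_1$, each expanding field on $V'$ is the restriction of a Killing field.

Otherwise, take counterexamples on increasing sets with dense union.
Subtracting Killing fields and using \eqref{expb}, we normalize their restrictions to $V_0$ to be unit vectors orthogonal to $\mathfrak k|_{V_0}$.
In the limit we get a bounded expanding field $v$ on a dense set, whose restriction to $V_0$ is not Killing.

Let $K_x$ be the set of limits of $v(x_n)$ as $x_n\to x$, and put $h(x,\bt)=\max_{K_x}\langle\cdot,\bt\rangle$.
This is a bounded upper semicontinuous function on the unit tangent bundle.
If the geodesic flow takes $(x,\bt)$ to $(x',\bt')$ in a time less than $\ell_0$, then
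\[
-h(x,-\bt)\le h(x,\bt)\le-h(x',-\bt')\le h(x',\bt').
\]
The Liouville measure is invariant under the flow and under $\bt\mapsto-\bt$. So these are equalities almost everywhere.
Thus $K_x$ is a single vector for almost every $x$, and these vectors preserve the distance of almost every adjacent pair.

Locally, the distances to $N$ suitable points are coordinates.
Hence these vectors agree almost everywhere with a smooth field, which must be Killing.
After subtracting it, $K_x=\{0\}$ almost everywhere, and the expanding property forces $v\equiv0$. This is a contradiction.

By Farkas' lemma, the differentials $d\ell_e$ of the adjacent pairs in $V'$ positively span the annihilator of $\mathfrak k$.
It follows that each element of this annihilator is a combination of all the $d\log\ell_e$ with strictly positive coefficients.

\medskip\noindent\textsc{Step 2. A nonnegative Hessian.}
For a field $v$ on $V_0$, let $\mathsf Ev(x)$ be the velocity of the minimum point of $S_x$ when its legs move with velocity $v$.
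The field $\mathsf Ev$ is bounded.
For a unit speed geodesic $\gamma$, put $h(t)=\langle\mathsf Ev(\gamma(t)),\gamma'(t)\rangle$. Consider the linear conditions on $v$
\begin{equation}\label{mid}
h(t)+h(-t)=2h(0),\qquad0<t<\ell_0,\quad\gamma\text{ arbitrary}.
\end{equation}
If they all hold, then $h$ is bounded and affine on each $t\mathbb Z$.
So $h(t)=h(0)$, and $\mathsf Ev$ is expanding on $M$.
By finite dimensionality, finitely many of the conditions \eqref{mid} imply all of them.
Let $V'\supset V_1$ be a finite set containing the points $\gamma(0)$ and $\gamma(\pm t)$ that occur in these.

Make a list of stars. It contains $S_x$ for each $x\in V'$.
For each chosen condition, it also contains the star at $\gamma(0)$ given by
\[
S_{\gamma(0)}+c\big[\log d(\cdot,\gamma(t))+\log d(\cdot,\gamma(-t))\big],\qquad c>0\text{ small}.
\]
For a listed star $S$ at $x$, define two functions near the given point of $M^{V'}$ by
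\[
S^{1}(y)=S(y_x,y),\qquad S^{0}(y)=\min_{x'\text{ near }x}S(x',y).
\]
The function $\Theta=\sum_S(S^1-S^0)$ is nonnegative and vanishes at the given point.
A field $v$ lies in the kernel of its Hessian exactly when, for each listed star, $v(x)$ is the velocity of the minimum point.

In that case $v=\mathsf E(v|_{V_0})$ on $V'$.
Moreover, the gradient of each bracket above has zero variation, and the component of this equation along $\gamma'(0)$ is \eqref{mid}.
So $v$ is expanding, and Step 1 shows that it is Killing.
Hence the Hessian of $\Theta$ is positive definite modulo $\mathfrak k$.

\medskip\noindent\textsc{Step 3. The net.}
At the given point, $dS^0=dS^1$ annihilates $\mathfrak k$.
By Step 1, there are $c_e>0$ such that this point is critical for
\[
\sum_ec_e\log\ell_e+\sum_S\big[(1-t)S^0+tS^1\big]
\]
for every $t$.
By Step 2, the Hessian is nondegenerate modulo $\mathfrak k$ for all but finitely many $t$. Fix such a $t\in(0,1)$.

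Introduce a new vertex for the free centre of each $S^0$, and add the weights of repeated edges.
We obtain a connected graph and a function $\Phi=\sum\omega_e\log\ell_e$, with all $\omega_e>0$.
It has a critical point at which the kernel of the Hessian is $\mathfrak k$.
The common kernel of the $d\ell_e$ is also $\mathfrak k$, since the legs of a star span the tangent space.

At all nearby positions of the vertices, both kernels still contain $\mathfrak k$, and $\mathfrak k$ injects by \eqref{expb}.
So the family $(d\ell_e)$ has locally constant rank.
Consequently every nearby position is critical for some nearby positive weights, and the kernel of the Hessian is again $\mathfrak k$.
Since $N\ge3$, for almost every position the vertices are distinct and the segments meet only at common endpoints.
We take such a position as $y^0$. \qed

\end{document}
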